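\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newtheorem*{rems*}{Remarks}

\newcommand{\calh}{\mathcal{H}}
\newcommand{\calu}{\mathcal{U}}
\newcommand{\calc}{\mathcal{C}}
\newcommand{\calp}{\mathcal{P}}
\newcommand{\calf}{\mathcal{F}}
\newcommand{\bard}{\bar{\Delta}}
\newcommand{\sk}{\mathfrak{S}_k}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sym}{sym}

\title{Hopf-power Eigenbases from One Triangular Matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The main theorem of Pang's thesis \emph{Hopf Algebras and Markov Chains}
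gives four algorithms for an eigenbasis of the Hopf-power map on a
commutative or cocommutative graded Hopf algebra. Its proof rests on the
Cartier-Milnor-Moore and Poincar\'e-Birkhoff-Witt theorems, the theory of
Eulerian idempotents, Radford's theorem, and the Lyndon basis of the free Lie
algebra.

This paper proves all four algorithms without these results. The method is to
treat a Hopf algebra and its dual together. The candidate eigenvectors on the
two sides pair to give a triangular matrix, so both families are independent,
and a count shows that both are bases. Each algorithm is an instance of this
one lemma. Beyond the Hopf axioms, the proof assumes only the two
factorisations of words that are needed to state the theorem.
\end{abstract}

\section{Introduction}

Section \ref{sec:hopf} fixes notation for Hopf algebras and their duals.
Section \ref{sec:chains} recalls the purpose of the eigenbases, outlines the
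proof, and compares it with earlier work.

\subsection{Hopf algebras}\label{sec:hopf}

The ground field is any field of characteristic zero, for example
$\mathbb{R}$. Every Hopf algebra $\calh=\bigoplus_{n\geq0}\calh_n$ is graded
and connected, with each $\calh_n$ finite-dimensional. Write $m^{[r]}$ and
$\Delta^{[r]}$ for the product and coproduct with $r$ tensor-factors. Set
$\calh_+:=\bigoplus_{n>0}\calh_n$, and let $\calh_+^2$ be the span of all $xy$
with $x,y\in\calh_+$. The \emph{reduced coproduct} $\bard^{[r]}$ keeps those
terms of $\Delta^{[r]}$ in which every tensor-factor has positive degree.

An element $p$ is \emph{primitive} if $\Delta(p)=p\otimes1+1\otimes p$. If $p$
and $q$ are primitive then so is $[p,q]:=pq-qp$, because the mixed terms of
$\Delta(p)\Delta(q)$ and $\Delta(q)\Delta(p)$ agree.

The \emph{graded dual} $\calh^*=\bigoplus_n\calh_n^*$ has product and
coproduct given by $\pair{fg}{x}=\pair{f\otimes g}{\Delta x}$ and
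$\pair{\Delta f}{x\otimes y}=\pair{f}{xy}$. So $\calh^{**}=\calh$, and duality
exchanges commutativity and cocommutativity. For $p\in\calh_+$ and
$f,g\in\calh_+^*$, the first formula reads
$\pair{fg}{p}=\pair{f\otimes g}{\bard^{[2]}p}$. Hence
\begin{equation}\label{eq:prim}
p\in\calh_+\text{ is primitive}\iff p\text{ is orthogonal to }(\calh_+^*)^2.
\end{equation}

\subsection{Hopf-power Markov chains}\label{sec:chains}

For a positive integer $a$, the \emph{Hopf-power map} is
$\Psi^a:=m^{[a]}\Delta^{[a]}$. In suitable bases, $a^{-n}\Psi^a$ defines a
Markov chain on the objects of degree $n$ \cite{DPR,Pang}. The standard
example is the shuffle algebra, where words multiply by interleaving and
comultiply by cutting, and the chain is riffle-shuffling. Eigenvectors of
$\Psi^a$ on $\calh$ and on $\calh^*$ give the left and right eigenfunctions of
the chain. Pang \cite[Th.~2.5.1]{Pang}, extending
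\cite[Th.~3.15, 3.16]{DPR}, constructs eigenbases in four situations. That
result is Theorem \ref{thm:main} below.

The eigenvectors have two shapes: symmetrised products of primitives in a
cocommutative algebra, and monomials in a commutative one. A product of $k$
primitives cannot be split into more than $k$ non-trivial pieces, so it is
orthogonal to every monomial with more than $k$ factors. This makes the
pairing between the two shapes triangular. In each of the four situations, it
then remains to check the pairing between the individual factors, and to
count.

Several of the results quoted in \cite{Pang} have short proofs of their own.
The structure theorems for commutative and cocommutative Hopf algebras can be
derived from the Hopf-powers, see \cite{Pat} and \cite[Sec.~3.8]{Car}, or by
induction along the coradical filtration, as in \cite[Sec.~3.3]{Foi}. Those
arguments leave the statements about Lyndon words to be proved separately. In
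particular, Radford's theorem \cite{Rad}, that Lyndon words freely generate
the shuffle algebra, is usually obtained by finding the largest word in a
shuffle of Lyndon words; see \cite[Th.~6.1]{Reu} and
\cite[Sec.~6.2, 6.3]{GrR}. Here one matrix does the work of all these
arguments. There is no power rule, no filtration, no enveloping algebra, no
rewriting of Lie brackets, and no comparison of shuffles.

The individual calculations are classical. The duality \eqref{eq:prim} is a
basic tool of \cite{MM}. The closest earlier work is the computation of the
basis dual to a Poincar\'e-Birkhoff-Witt basis, in \cite{MR},
\cite[Th.~5.3]{Reu} and \cite[Sec.~4.1]{DDM}, from which Radford's theorem can
also be read off. Pang computes the same pairing for eigenvectors in
\cite[Sec.~5.1.3, 6.1.3]{Pang}. In those computations one of the two families
is already known to be a basis. The simplification offered here is to compute
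the pairing first, when neither family is known to be a basis, and to deduce
everything else from it.

\begin{rem*}
Table \ref{tab:compare} lists, for each part of the theorem, the results that
the original proof quotes and the step that replaces them.
\end{rem*}

\begin{table}[ht]
\centering\small
\begin{tabular}{|c|p{7cm}|p{5.6cm}|}
\hline
Part & Quoted in \cite{Pang} & Input to Lemma \ref{lem:pairing} here\\
\hline\hline
A & Eulerian idempotent theory \cite{Pat}
  & generators, and the primitives dual to them\\
\hline
B & Cartier-Milnor-Moore; symmetrised Poincar\'e-Birkhoff-Witt
  & the same as for A\\
\hline
A$'$ & Part A; Radford's theorem
  & Lyndon words, and their bracketings\\
\hline
B$'$ & primitivity of the image of $e$ \cite[Th.~9.4]{Sch}; then either
  Part B, freeness of the $e(S_i)$ and the Lyndon basis theorem
  \cite[Th.~5.3.1]{Lot}, or \cite[Th.~5.2]{GaR}
  & Lyndon words, and their bracketings\\
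\hline
\end{tabular}
\caption{The original proof and the present one}\label{tab:compare}
\end{table}

\section{Diagonalisation of the Hopf-power map}

Sections \ref{sec:euler} and \ref{sec:products} make two direct calculations
from the axioms. Section \ref{sec:pairing} combines them into the Pairing
Lemma, which produces eigenbases of a Hopf algebra and of its dual. Section
\ref{sec:lyndon} supplies the terminology of Lyndon words, and Section
\ref{sec:algorithms} states and proves the four algorithms.

\subsection{The Hopf-power Map and the Eulerian Idempotent}\label{sec:euler}

The map $\Psi^a$ preserves degree, and its transpose is $\Psi^a$ on $\calh^*$.
If $\calh$ is commutative, then $m^{[a]}$ and $\Delta^{[a]}$ are both algebra
maps, so $\Psi^a$ is multiplicative.

\begin{defn}[Eulerian idempotent]
The linear map $e:\calh\to\calh$ is
\[
e:=\sum_{r\geq1}\frac{(-1)^{r-1}}{r}\,m^{[r]}\bard^{[r]}.
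\]
\end{defn}

On $\calh_n$ the terms with $r>n$ vanish. The map $e$ preserves degree,
$e(1)=0$, and
\begin{equation}\label{eq:lead}
e(x)\in x+\calh_+^2\qquad\text{for }x\in\calh_+.
\end{equation}
Only one more property of $e$ is needed. It is well known
\cite[Sec.~1.4]{AL}, and holds in any of our Hopf algebras.

\begin{lem}[Linear term]\label{lem:linear}
For fixed $x$, the vector $\Psi^a(x)$ is a polynomial in $a$, and its
coefficient of $a^1$ is $e(x)$. In particular, the transpose of $e$ on $\calh$
is $e$ on $\calh^*$.
\end{lem}

\begin{proof}
This is clear for $x=1$. For $x\in\calh_+$, group the terms of
$\Delta^{[a]}(x)$ by the set of positions that have positive degree. By the
counit axiom, each set of $r$ positions contributes $\bard^{[r]}(x)$, with $1$
inserted in the other positions. So
\[
\Psi^a(x)=\sum_{r\geq1}\binom{a}{r}m^{[r]}\bard^{[r]}(x),
\]
and the coefficient of $a^1$ in $\binom{a}{r}$ is $(-1)^{r-1}/r$.
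\end{proof}

\subsection{Products of Primitives}\label{sec:products}

Let $p_1,\dots,p_k$ be primitive. Then $\Delta^{[r]}(p_i)$ is the sum of the
$r$ tensors with $p_i$ in one position and $1$ elsewhere. Multiplying these
sums gives
\begin{equation}\label{eq:deal}
\Delta^{[r]}(p_1\cdots p_k)
=\sum_{A_1\sqcup\dots\sqcup A_r=\{1,\dots,k\}}
p_{A_1}\otimes\dots\otimes p_{A_r},
\end{equation}
where $p_A$ is the product of the $p_i$ with $i\in A$, in increasing order of
$i$. The terms are the $r^k$ ways to deal $k$ cards into $r$ piles, some
possibly empty. Define the \emph{symmetrised product}
\[
\sym(p_1,\dots,p_k):=\frac{1}{k!}\sum_{\sigma\in\sk}
p_{\sigma(1)}\cdots p_{\sigma(k)}.
\]
Part (i) below is the Symmetrisation Lemma of \cite{DPR}, who trace it to
Drinfeld. Part (ii) is the classical pairing mentioned in Section
\ref{sec:chains}.

\begin{lem}[Dealing Lemma]\label{lem:deal}
Let $p_1,\dots,p_k\in\calh$ be primitive, and put $s=\sym(p_1,\dots,p_k)$.
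\begin{enumerate}[label=(\roman*)]
\item $\Psi^a(s)=a^ks$.
\item For $f_1,\dots,f_l\in\calh_+^*$,
\[
\pair{f_1\cdots f_l}{s}=
\begin{cases}
0&\text{if }l>k,\\
\sum_{\sigma\in\sk}\prod_{i=1}^k\pair{f_i}{p_{\sigma(i)}}&\text{if }l=k.
\end{cases}
\]
\end{enumerate}
\end{lem}

\begin{proof}
(i) Apply $m^{[a]}$ to \eqref{eq:deal} with $r=a$. Each of the $a^k$ deals
rearranges the factors by a fixed permutation of their positions. After
averaging over the initial order of the factors, each deal therefore
contributes $s$.

(ii) Pair \eqref{eq:deal}, for $r=l$, with $f_1\otimes\dots\otimes f_l$. Since
$\pair{f_i}{1}=0$, only deals with no empty pile contribute. For $l>k$ there
are none. For $l=k$ they put one card in each pile, which gives the stated
sum. The result does not depend on the order of the $p_i$, so it holds for
$s$.
\end{proof}

\subsection{The Pairing Lemma}\label{sec:pairing}

Let $\calu$ be a cocommutative Hopf algebra. Suppose that, for each $i$ in an
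index set $I$, we have a primitive $p_i\in\calu$ and an element
$c_i\in\calu^*$, both homogeneous of degree $d_i>0$. A multiset
$J=\{j_1,\dots,j_k\}$ in $I$ has \emph{size} $|J|=k$ and \emph{degree}
$d_{j_1}+\dots+d_{j_k}$. Set
\[
s_J:=\sym(p_{j_1},\dots,p_{j_k})\in\calu,\qquad
t_J:=e(c_{j_1})\cdots e(c_{j_k})\in\calu^*,
\]
with $s_\emptyset=1$ and $t_\emptyset=1$.

\begin{lem}[Pairing Lemma]\label{lem:pairing}
Assume that, for every $n$,
\begin{enumerate}[label=(\alph*)]
\item the matrix $\bigl(\pair{c_i}{p_j}\bigr)_{d_i=d_j=n}$ is finite and
invertible;
\item there are at least $\dim\calu_n$ multisets of degree $n$.
\end{enumerate}
Then:
\begin{enumerate}[label=(\roman*)]
\item $\{s_J\}$ is a basis of $\calu$, and $\Psi^a(s_J)=a^{|J|}s_J$;
\item $\{t_J\}$ is a basis of $\calu^*$, and $\Psi^a(t_J)=a^{|J|}t_J$;
\item every element of $e(\calu)$ is primitive.
\end{enumerate}
The same is true if $\{p_i\}$ and $\{c_i\}$ are replaced by any other bases of
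their spans.
\end{lem}

\begin{proof}
By (a), both $\{p_i\}$ and $\{c_i\}$ are independent. The formulas for $s_J$
and $t_J$ are symmetric and multilinear, so they define linear maps on the
symmetric algebras of the two spans. Statements (i) and (ii) say that these
maps are bijective, and that $\Psi^a$ acts as $a^k$ on the images of the $k$th
symmetric powers. This does not depend on the choice of bases. So, by (a), we
may assume $\pair{c_i}{p_j}=\delta_{ij}$.

By \eqref{eq:prim} and \eqref{eq:lead}, $\pair{e(c_i)}{p_j}=\delta_{ij}$ also.
Lemma \ref{lem:deal}(ii) now shows that $\pair{t_J}{s_J}$ is a positive
integer, and that
\[
\pair{t_J}{s_K}=0\qquad\text{if }|J|\geq|K|\text{ and }J\neq K.
\]
List the multisets of degree $n$ by size. Then $\bigl(\pair{t_J}{s_K}\bigr)$
is a triangular matrix with non-zero diagonal. So the $s_J$ of degree $n$ are
independent, and so are the $t_J$. By (b), they are bases of $\calu_n$ and
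$\calu_n^*$. Lemma \ref{lem:deal}(i) completes (i).

Take the coefficient of $a^1$ in $\Psi^a(s_J)=a^{|J|}s_J$. By Lemma
\ref{lem:linear}, $e$ fixes $s_J$ if $|J|=1$ and kills it otherwise. This
proves (iii), and shows that $e\Psi^a=ae$ on $\calu$. Transposing gives
$\Psi^ae=ae$ on $\calu^*$, so each $e(c_i)$ has eigenvalue $a$. As $\calu^*$
is commutative, $\Psi^a$ is multiplicative on it, and (ii) follows.
\end{proof}

\subsection{Lyndon Words}\label{sec:lyndon}

Fix a totally ordered alphabet. A non-empty word $u$ is \emph{Lyndon} if,
whenever $u=vv'$ with $v,v'$ non-empty, $u$ is lexicographically smaller than
$v'v$. The statement of Theorem \ref{thm:main} involves two factorisations.

\begin{defn}[Lyndon and standard factorisations]
Every word $w$ is, in exactly one way, a concatenation $u_1\cdots u_k$ of
Lyndon words in weakly decreasing lexicographic order \cite[Th.~5.1.5]{Lot}.
This is its \emph{Lyndon factorisation}; write $k(w):=k$. If $u$ is Lyndon but
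not a letter, and $u''$ is its longest proper Lyndon suffix, then $u=u'u''$
with $u'$ Lyndon \cite[Prop.~5.1.3]{Lot}. This is its \emph{standard
factorisation}.
\end{defn}

So words correspond to multisets of Lyndon words. Given an element $x_i$ of an
algebra for each letter $i$, define the \emph{bracketing} $x_u$ of each longer
Lyndon word recursively by $x_u:=[x_{u'},x_{u''}]$.

Say that $v$ is \emph{later} than $w$ if it is longer, or has the same length
and is lexicographically larger. The next lemma is the usual leading-term
argument \cite[Th.~5.1]{Reu}, with longer words allowed as error terms.

\begin{lem}[Leading word]\label{lem:leading}
In the free associative algebra on the alphabet, suppose that each $x_i$ is
the letter $i$ plus a combination of longer words. Then, for each Lyndon word
$u$, the bracketing $x_u$ is $u$ plus a combination of later words.
\end{lem}

\begin{proof}
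Replacing either factor of a concatenation by a later word makes the result
later. So, by induction on length, $x_{u'}x_{u''}$ is $u'u''=u$ plus later
words, and $x_{u''}x_{u'}$ is $u''u'$ plus later words. Finally, $u''u'$ is
later than $u$ because $u$ is Lyndon.
\end{proof}

\subsection{The Four Eigenbasis Algorithms}\label{sec:algorithms}

Here is \cite[Th.~2.5.1]{Pang}. Some remarks and an example come before the
proofs.

\begin{thm}[Eigenbasis algorithms]\label{thm:main}
Let $\calh$ be a graded connected Hopf algebra over a field of characteristic
zero, with each $\calh_n$ finite-dimensional. Each family below is a basis of
$\calh$ consisting of eigenvectors of $\Psi^a$.
\begin{description}
\item[(A)] Let $\calh$ be commutative, and the polynomial algebra on a set
$\calc$ of homogeneous elements. Take the products $e(c_1)\cdots e(c_k)$, over
all finite multisets $\{c_1,\dots,c_k\}$ in $\calc$. The eigenvalue is $a^k$.

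\item[(B)] Let $\calh$ be cocommutative, and $\calp$ a basis of its
primitives. Take the vectors $\sym(p_1,\dots,p_k)$, over all finite multisets
$\{p_1,\dots,p_k\}$ in $\calp$. The eigenvalue is $a^k$.

\item[(A$'$)] Let $\calh$ have a homogeneous basis $\{P_w\}$, indexed by
words, in which $P_wP_{w'}$ is the sum of $P_v$ over the interleavings $v$ of
$w$ and $w'$, counted with multiplicity. For each word $w$, with Lyndon
factorisation $u_1\cdots u_k$, take $g_w:=e(P_{u_1})\cdots e(P_{u_k})$. The
eigenvalue is $a^{k(w)}$.

\item[(B$'$)] Let $\calh$ be cocommutative, and free as an associative algebra
on homogeneous elements $S_i$, so the products $S_w:=S_{w_1}\cdots S_{w_l}$
form a basis. Put $g_i:=e(S_i)$, and let $g_u$ be the resulting bracketing of
the Lyndon word $u$. For each word $w$, with Lyndon factorisation
$u_1\cdots u_k$, take $g_w:=\sym(g_{u_1},\dots,g_{u_k})$. The eigenvalue is
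$a^{k(w)}$.
\end{description}
For $a\geq2$, the multiplicity of $a^k$ on $\calh_n$ is the coefficient of
$x^ny^k$ in
\[
\prod_z\bigl(1-yx^{\deg z}\bigr)^{-1},
\]
where $z$ runs respectively over $\calc$, over $\calp$ (taken homogeneous),
over the $P_u$ with $u$ Lyndon, and over the $S_u$ with $u$ Lyndon.
\end{thm}

\begin{rems*}\leavevmode
\begin{enumerate}[label=\arabic*.]
\item In \cite{Pang}, Parts A$'$ and B$'$ are phrased using a non-graded
algebra isomorphism with the shuffle algebra or the free associative algebra.
Accordingly, $\deg P_w$ and $\deg S_w$ need not be the length of $w$ here, and
the coproduct is not prescribed.
\item Homogeneity of the $P_w$ and $S_w$ is implicit in \cite{Pang}, whose
statement refers to their degrees. The final remark of this paper shows that
it can be dropped from the eigenbasis claims of Parts A and A$'$, and cannot
be dropped from Part B$'$.
\end{enumerate}
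\end{rems*}

\begin{example}
Apply Part B$'$ to the free associative algebra with primitive letters, and
Part A$'$ to its dual, the shuffle algebra. On the span of the words
$112,121,211$, the eigenvectors have the following coordinates.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c}
\text{Lyndon factorisation}&\text{eigenvalue}&\text{Part B}'&\text{Part A}'\\
\hline
112&a&(1,-2,1)&\frac16(1,-2,1)\\
12\cdot1&a^2&\frac12(1,0,-1)&(1,0,-1)\\
2\cdot1\cdot1&a^3&\frac13(1,1,1)&(2,2,2)
\end{array}
\]
Pairing the last two columns gives the diagonal matrix with entries $1,1,2$,
which shows at once that both are bases.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:main}.A and \ref{thm:main}.B]
Let $\calu$ be any cocommutative Hopf algebra. Choose homogeneous elements
$c_i$ forming a basis of $\calu_+^*$ modulo $(\calu_+^*)^2$. By
\eqref{eq:prim}, the primitives of $\calu$ form the graded dual of this
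quotient, so they have a homogeneous basis $\{p_i\}$ with
$\pair{c_i}{p_j}=\delta_{ij}$. This is hypothesis (a) of the Pairing Lemma.

For $n>0$, each element of $\calu_n^*$ is a combination of the $c_i$ and of
products of elements of lower degree. By induction, the $c_i$ generate
$\calu^*$. Since $\calu^*$ is commutative, $\calu_n^*$ is spanned by one
monomial for each multiset of degree $n$. This is hypothesis (b).

For Part A, take $\calu=\calh^*$ and $\{c_i\}=\calc$, and use conclusion (ii).
For Part B, take $\calu=\calh$, and use conclusion (i) with the basis $\calp$.
\end{proof}

By conclusion (iii), this proof also shows that $e$ takes primitive values on
every cocommutative Hopf algebra.

\begin{proof}[Proof of Theorem \ref{thm:main}.A$'$ and \ref{thm:main}.B$'$]
In both parts, let $I$ be the set of Lyndon words, and give the word $w$ the
degree of $P_w$ or of $S_w$. This degree is the sum of the degrees of its
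letters. That is clear for $S_w$, and it holds for $P_w$ because $P_w$ has
non-zero coefficient in the homogeneous element $P_{w_1}\cdots P_{w_l}$. The
words of degree $n$ index a basis of $\calh_n$. So $I$ is finite in each
degree, and Lyndon factorisation gives hypothesis (b) of the Pairing Lemma. It
remains to find $p_u$ and $c_u$ satisfying (a).

For Part A$'$, take $\calu=\calh^*$, which is cocommutative because shuffling
is commutative, and take $c_u=P_u$. Let $\calf$ be the free associative
algebra with primitive letters, graded as above, and let $x_u\in\calf$ be the
bracketing with $x_i=i$. It is homogeneous, and primitive because it is an
iterated commutator of primitives. By \eqref{eq:deal} with $r=2$, the
coefficient of $w\otimes w'$ in $\Delta(v)$ counts the ways to interleave $w$
and $w'$ into $v$. By hypothesis, so does the coefficient of
$P_w^*\otimes P_{w'}^*$ in $\Delta(P_v^*)$, where $\{P_w^*\}$ is the dual
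basis. So the linear map $w\mapsto P_w^*$ preserves the coproduct, as well as
the unit and the degree, and it sends $x_u$ to a primitive $p_u\in\calu$. Now
$\pair{c_v}{p_u}$ is the coefficient of $v$ in $x_u$. By Lemma
\ref{lem:leading}, the matrix in (a) is unitriangular. Conclusion (ii) is Part
A$'$.

For Part B$'$, take $\calu=\calh$, $p_u=g_u$, and $c_u=S_u^*$ from the basis
dual to $\{S_w\}$. The $e(S_i)$ are primitive, as just noted, so $g_u$ is
primitive, of degree $\deg S_u$. By \eqref{eq:lead}, $e(S_i)$ is $S_i$ plus a
combination of $S_w$ with $w$ longer. So Lemma \ref{lem:leading} again makes
the matrix in (a) unitriangular. Conclusion (i) is Part B$'$.
\end{proof}

\begin{proof}[Proof of the multiplicity formula]
In each part, the basis vectors of degree $n$ and eigenvalue $a^k$ correspond
to the multisets of $k$ elements $z$ with total degree $n$. Expanding each
factor $(1-yx^{\deg z})^{-1}$ as a geometric series counts these multisets.
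\end{proof}

\begin{rem*}[Inhomogeneous generators]
The proof of the theorem is complete; this remark only justifies Remark 2
above.

In Part A, let $\calc$ be any set of polynomial generators. Since $e(1)=0$, we
may subtract their constant terms. Then $\calc$ is congruent modulo
$\calh_+^2$ to a basis of a graded complement of $\calh_+^2$ in $\calh_+$, and
Lemma \ref{lem:pairing}(ii) holds for that basis. By Lemma
\ref{lem:pairing}(iii) and \eqref{eq:prim}, transposed, $e$ kills $\calh_+^2$.
So $\calc$ gives the same eigenvectors as that basis.

For Part A$'$, observe that the triangular matrix in the Pairing Lemma works
equally well with $c_i$ in place of $e(c_i)$. So the monomials in the $c_i$
are also a basis of $\calu^*$. Applied to the shuffle algebra on each finite
subalphabet, the proof of Part A$'$ therefore gives Radford's theorem. Hence
the $P_u$ with $u$ Lyndon are polynomial generators, homogeneous or not, and
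the previous paragraph applies.

For Part B$'$, take the free associative algebra on primitives $x,y$, with the
free generators $S_1=x+y^2$ and $S_2=y+S_1^2$. Since
$xy^2+y^2x=2\sym(x,y,y)+\frac13[[x,y],y]$, Lemmas \ref{lem:linear} and
\ref{lem:deal}(i) give $e(S_1)=x$ and $e(S_2)=y+\frac13[[x,y],y]$. Represent
the algebra by $2\times2$ matrices, with $x\mapsto\frac32E_{21}$ and
$y\mapsto E_{12}$. Then $e(S_2)\mapsto0$, so every $g_w$ maps to a lower
triangular matrix. Hence $y$ is not in the span of the $g_w$.
\end{rem*}

\end{document}
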